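\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf The plate-nematic phase without cluster expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Disertori, Giuliani and Jauslin that hard $1\times k^\alpha\times k$ plates in $\mathbb R^3$, with six allowed orientations, form a uniaxial nematic phase at intermediate densities. A Peierls bound and a disagreement percolation bound are proved together, by induction on the size of the region. No Mayer or polymer expansion is used. The argument also removes a factor $\log k$ from the hypothesis on the activity.
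\end{abstract}

\tableofcontents

\section{Introduction}

Onsager \cite{On49} predicted that anisotropic molecules can align, without crystallizing, only because they cannot overlap. Few particle systems have been proved to behave in this way, and the proofs are long even when the set of orientations is finite. In the three-dimensional continuum such a result was obtained by Disertori, Giuliani and Jauslin \cite{DGJ}. The aim of this paper is to prove their theorem by elementary means.

\medskip
{\it The model.} A {\it plate} is a closed box of size $1\times k^\alpha\times k$ with sides parallel to the coordinate axes, where $\frac34<\alpha\le1$ and $k$ is large. The directions of the first and last of these sides are its {\it minor} and {\it major} axes. A plate has {\it type} $i\in\{1,2,3\}$ if its minor axis is the $i$-th one. The two choices of major axis then give two {\it orientations}, $i_a$ and $i_b$. Plates have activity $z$ and may not overlap.

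If $zk^2\ll1$, plates of a single type form an almost ideal gas with two orientations. Where two types meet, one orientation is lost in a layer of thickness about $k^\alpha$. This costs a free energy of order $zk^{2+\alpha}$ per cube of side $k$. The deviation from the ideal gas in the same cube is of order $zk^3\cdot zk^2$, which is much smaller if $zk^{3-\alpha}\ll1$.

\medskip
\noindent{\bf Main result} {\it (informal statement)}: If $k^{-3\alpha}\ll z\ll k^{\alpha-3}$, then for each type $q$ there is a translation invariant state in which nearly all plates have type $q$, the two orientations of that type are equally frequent, and correlations decay exponentially.

\medskip
The three phases are related by symmetries that move the region enclosed by a contour, so the usual Peierls flip is not available. One has to show that the partition function of a fixed region depends on the type imposed at its boundary only through a small surface term. In \cite{DGJ} this is done with a Mayer expansion for the plates, a second expansion for the resulting many-body interaction between contours, and a cluster expansion for the resulting polymers. These expansions are then differentiated, in a further induction, to obtain correlations. The scheme comes from the work of Disertori and Giuliani on rods \cite{DG13}, to which \cite{DGJ} refers for several steps. He \cite{He26a} has recently carried it out in full detail for rectangles. We know of no other proof for plates.

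Here all of these expansions are replaced by one count of paths in two independent samples. That count gives the surface term, the infinite volume limit, its translation invariance and the decay of correlations.

The ingredients have the following origins. The subdivision into pebbles, and the count of pebbles that lack an orientation, are from \cite{DGJ}. Our change there is to record rows of pebbles, which shortens the estimate and removes the logarithm. Thick contours, and the induction over their interiors, belong to Pirogov--Sinai theory \cite{PS75,Za84,FV17}. Its surface terms have been estimated through decay of correlations before, for Kac potentials \cite{LMP99,Pr09}. Exchanging clusters between two samples is due to van den Berg \cite{vdB93}; see \cite{BS94} for the hard-core lattice gas and \cite{HT} for disagreement percolation in the continuum. It has been combined with reflection positivity to prove columnar and nematic order on lattices \cite{HP,He26b}. Writing $\log Z$ as an integral of insertion probabilities is the sequential cavity method of Gamarnik and Katz \cite{GK09}, in the continuum form of Michelen and Perkins \cite{MP22}.

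Unlike the method of \cite{DGJ}, ours does not produce a convergent series for the correlation functions.

\section{The model and main results}\label{sec:model}

A plate is a pair $p=(x,o)$, consisting of a center and an orientation. We write $dp$ for Lebesgue measure times counting measure, and $|D|$ for the measure of a set $D$ of plates. A plate is {\it in} a region of $\mathbb R^3$ if its center is. A {\it domain} is a bounded measurable set $D$ of plates, and its partition function is
\begin{equation}
Z(D):=\sum_{n\ge0}\frac{z^n}{n!}\int_{D^n}\varphi(p_1,\dots,p_n)\,dp_1\cdots dp_n ,
\end{equation}
where $\varphi=1$ if the plates are pairwise disjoint and $\varphi=0$ otherwise. The {\it weight} of a set of configurations $\omega\subset D$ is its contribution to $Z(D)$, and $\mu_D$ is the weight divided by $Z(D)$. Let $N(p)$ be the set of all plates that overlap $p$. We say that $p$ {\it fits} if $\omega\cap N(p)=\emptyset$, and put
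\begin{equation}
\pi_D(p):=\mu_D(p\text{ fits})=Z(D\setminus N(p))/Z(D).
\end{equation}

Fix $q\in\{1,2,3\}$. Plates of type $q$ are called {\it $q$-plates}, and the others {\it minority plates}. For an axis-parallel cube $\Lambda$, let $D_\Lambda$ consist of all plates in $\Lambda$ except the minority plates within distance $4k$ of $\Lambda^c$. The correlation functions with $q$ boundary conditions are
\begin{equation}\label{eq:rho}
\rho^{(q)}_n(p_1,\dots,p_n):=\lim_{\Lambda\nearrow\mathbb R^3}z^n\varphi(p_1,\dots,p_n)\,\mu_{D_\Lambda}(p_1,\dots,p_n\text{ fit}).
\end{equation}
This is the definition of \cite{DGJ}, after their auxiliary spins have been summed out. We allow any sequence of cubes that eventually contain every bounded set.

\begin{theorem}[Nematic order]\label{thm}
There are absolute constants $c_1,c_2,c_3,C_1,C_2>0$ with the following property. Let $\alpha\in(\frac34,1]$, $k\ge1$, $zk^{3-\alpha}\le c_1$ and $zk^{3\alpha}\ge C_1$. Then the limits \eqref{eq:rho} exist and are invariant under all translations. Write $\rho_o:=\rho_1^{(q)}(x,o)$ and $\rho_{o_1,o_2}(x_1-x_2):=\rho_2^{(q)}((x_1,o_1),(x_2,o_2))$, and let
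\[
\epsilon:=\max\{zk^2,\ e^{-c_2zk^{2+\alpha}}\}.
\]
All the densities $\rho_o$ are positive and, for $m\ne q$,
\begin{equation}\label{eq:dens}
\rho_{q_a}=\rho_{q_b}=z(1+O(\epsilon)),\qquad \rho_{m_a}=O(z\epsilon),\qquad\rho_{m_b}=O(z\epsilon),
\end{equation}
with absolute implied constants. Moreover,
\begin{equation}\label{eq:decay}
|\rho_{o_1,o_2}(x)-\rho_{o_1}\rho_{o_2}|\le z\min\{\rho_{o_1},\rho_{o_2}\}\times
\begin{cases}1&\text{for all }x,\\ \epsilon^{c_3|x|/k}&\text{for }|x|\ge C_2k.\end{cases}
\end{equation}
\end{theorem}

The hypotheses of \cite{DGJ}, where $k$ is large and $zk^{3\alpha}\ge C_1\log k$, imply ours. Two of the conclusions are written differently there.

\medskip
\noindent{\bf Remark}: In \cite{DGJ} the decay of correlations reads
\[
\rho_{o_1,o_2}(x)-\rho_{o_1}\rho_{o_2}=\rho_{o_1}\rho_{o_2}\,O(\epsilon^{c_3|x|/k}).
\]
This follows from \eqref{eq:decay} for all $x,o_1,o_2$, with implied constant $\epsilon^{-c_3C_2}z/\max\{\rho_{o_1},\rho_{o_2}\}$. If $|x|\ge C_2k$ and one of the plates has type $q$, the constant can be taken to be $2$. No absolute constant works for all $x$: the two-point function vanishes on overlapping plates at distance $k/2$, while $\epsilon$ can be arbitrarily small.

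\medskip
\noindent{\bf Remark}: The last two bounds in \eqref{eq:dens} are displayed in \cite{DGJ} as $\rho_{m_a}=\rho_{m_b}=O(z\epsilon)$. This has to be read as two bounds, because the two densities can differ. We prove that they can in Appendix~\ref{app}, which is not used elsewhere.

\subsection{Strategy of the proof}

1. A cube of side $k/2$ that holds two types of plates costs a factor $e^{-czk^{2+\alpha}}$ (Section~\ref{sec:local}).

\smallskip\noindent
2. Suppose that, in regions of radius $r$, changing the boundary type changes $\log Z$ by a small surface term. Then Step 1 gives a Peierls bound at radius $r$ (Section~\ref{sec:contours}).

\smallskip\noindent
3. The Peierls bound makes long paths of overlapping plates in two independent samples unlikely, so $\pi_D(p)$ hardly depends on the distant parts of $D$. Since $\log Z$ is an integral of such probabilities, the assumption of Step 2 follows at radius $r+1$ (Section~\ref{sec:perc}).

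\smallskip
The theorem is read off from Step 3 in Section~\ref{sec:end}. The only results we import are two standard facts about connected subsets of $\mathbb Z^3$, stated in Section~\ref{sec:labels}.

\section{Mixed cubes and defects}\label{sec:local}

Throughout the proof,
\[
\delta:=zk^2,\qquad\tau:=zk^{2+\alpha},\qquad\nu:=zk^3,\qquad\kappa:=2^{-17},\qquad\epsilon:=\max\{\delta,e^{-\kappa\tau/3}\}.
\]
The hypotheses, with $C_1\ge1$, give
\begin{equation}\label{eq:par}
\delta\le c_1,\qquad \nu\delta\le c_1\tau,\qquad C_1\le\tau\le\nu\le\tau^{3/2}.
\end{equation}
By the choice of $c_1$ and $C_1$ we may therefore assume that $1/\tau$, $\epsilon$ and $\nu\epsilon/\tau$ are as small as we need. The letter $C$ denotes absolute constants, which may vary.

\subsection{Inserting plates}

The centers of the plates of a given orientation that overlap $p$ fill a box, whose sides are the sums of the corresponding sides of the two plates. Hence $z|N(p)|\le48\tau$. The plates of the same type as $p$ contribute at most $16\delta$ to $z|N(p)|$, and each other type contributes at least $\tau$.

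Dropping hard-core constraints increases weights. Thus $Z(D\cup D')\le Z(D)Z(D')$, and likewise for the weights of events, and $Z(D)\le e^{z|D|}$. In particular, for any measurable set $N$ of plates,
\begin{equation}\label{eq:void}
\mu_D(\omega\cap N=\emptyset)=Z(D\setminus N)/Z(D)\ge e^{-z|D\cap N|}.
\end{equation}

We order plates from left to right by the first coordinate $x_1(p)$ of their centers.

\begin{lemma}[Sweeping]\label{lem:sweep}
Let $D_0\subset D$ be domains, and let $D^p$ consist of $D_0$ and the plates of $D$ to the left of $p$. Then
\begin{equation}\label{eq:sweep}
\log\frac{Z(D)}{Z(D_0)}=z\int_{D\setminus D_0}\pi_{D^p}(p)\,dp .
\end{equation}
If $D\setminus D_0$ consists of $q$-plates that overlap no minority plate of $D$, then
\begin{equation}\label{eq:fill}
Z(D)\ge Z(D_0)\,e^{(1-16\delta)z|D\setminus D_0|}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sweep}]
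Let $F(t):=Z(D_0\cup\{p\in D:x_1(p)<t\})$. Sorting configurations by their rightmost plate outside $D_0$ gives
\[
F(t)=Z(D_0)+z\int_{p\in D\setminus D_0,\ x_1(p)<t}F(x_1(p))\,\pi_{D^p}(p)\,dp .
\]
So $F$ is absolutely continuous, and integrating $F'/F$ gives \eqref{eq:sweep}. In the situation of \eqref{eq:fill}, $\pi_{D^p}(p)\ge1-16\delta$ by \eqref{eq:void}.
\end{proof}

\subsection{The cost of mixing types}

\begin{lemma}[Mixed cubes]\label{lem:mixed}
Let $Q$ be an axis-parallel cube of side $k/4$ or $k/2$. The configurations in $Q$ that contain at least two types have weight at most $e^{2z\vol Q-\tau/1024}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:mixed}]
Let $n:=\lceil k^{1-\alpha}\rceil$ and cut $Q$ into $n^3$ equal cubes, the {\it pebbles}. They have side at most $k^\alpha/2$ and volume $v\ge k^{3\alpha}/512$. For each orientation $o$, consider the $n^2$ rows of pebbles parallel to the major axis of $o$. Let $R_o$ be the union of those rows in which there is a plate of orientation $o$.

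\begin{itemize}
\item[$(*)$] If $o$ and $o'$ have different types, then a pebble of $R_o$ and a pebble of $R_{o'}$ have different coordinates along some axis that is major for neither $o$ nor $o'$.
\end{itemize}
Indeed, otherwise the plates responsible for the two rows would overlap. Along a major axis, their centers differ by at most $k/2$ and one of them has side $k$. Along any other axis, their centers would differ by at most $k^\alpha/2$, and one of them has side $k^\alpha$ because their minor axes differ.

By $(*)$, a pebble lies in at most two of the sets $R_o$, and if it lies in two, they are $R_{m_a}$ and $R_{m_b}$ for some $m$. We then call it {\it full}, of type $m$. For any axis and any two distinct types, one can choose an orientation of each type so that their major axes are the other two axes. So by $(*)$, full pebbles of different types differ in all three coordinates.

We claim that at least $n^2$ pebbles are not full. Otherwise some row is entirely full. Its pebbles share a coordinate, so they have a common type $m$. Every full pebble shares a coordinate with one of them, so it has type $m$ too. Now take a plate whose orientation $o$ is not of type $m$, and an orientation $o'$ of type $m$ with a different major axis. By $(*)$, the layer of $n^2$ pebbles through the center of this plate, parallel to both major axes, misses $R_{o'}$. It thus contains no full pebble, a contradiction.

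Once the sets $R_o$ are fixed, the configuration therefore lies in a domain of measure at most $(2n^3-n^2)v$. There are at most $2^{6n^2}$ choices for these sets. Hence the weight is at most
\[
2^{6n^2}e^{2z\vol Q-n^2zv}\le e^{2z\vol Q-n^2zv/2}\le e^{2z\vol Q-\tau/1024},
\]
where we used that $zv\ge C_1/512$ is large.
\end{proof}

Pave $\mathbb R^3$ by {\it blocks} $k(y+[0,1)^3)$, which we identify with the points $y\in\mathbb Z^3$. Distances between blocks are $\ell^\infty$ distances in $\mathbb Z^3$, and $B_r(y)$ is the cube of blocks at distance at most $r$ from $y$. Blocks at distance $1$ are {\it adjacent}, and connectedness refers to this relation. Overlapping plates are in equal or adjacent blocks. For a set $A$ of blocks, $|A|$ is its cardinality.

Each block is cut into $64$ {\it cells} of side $k/4$. A {\it window} is any cube of $2\times2\times2$ cells; it may straddle several blocks. A window is a {\it defect} if it contains a minority plate and, in addition, has an empty cell or contains two types.

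\begin{corollary}[Defective regions]\label{cor:def}
Let $\Gamma$ be a finite set of blocks. The configurations in $\Gamma$ that have a defect inside $\Gamma\cap B_1(y)$ for every $y\in\Gamma$ have weight at most $e^{(2\nu-4\kappa\tau)|\Gamma|}$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:def}]
Configurations of one given type in a region $Q$ weigh at most $e^{2z\vol Q}$. By Lemma~\ref{lem:mixed}, an unconstrained cell $Q$ then weighs at most $4e^{2z\vol Q}$, and a defect $Q$ at most
\[
e^{2z\vol Q}\big(e^{-\tau/1024}+24e^{-\nu/32}\big)\le25\,e^{2z\vol Q-\tau/1024}.
\]
Some residue class modulo $3\mathbb Z^3$ contains at least $|\Gamma|/27$ blocks of $\Gamma$, and their cubes $B_1(y)$ are disjoint. Sum over the position of one defect in each of these cubes, cut the rest of $\Gamma$ into cells, and drop the constraints between the pieces. The result is at most $C^{|\Gamma|}e^{(2\nu-\tau/27648)|\Gamma|}$. This suffices, since $4\kappa<1/27648$ and $\tau$ is large.
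\end{proof}

\section{The contour theory}\label{sec:contours}

\subsection{Labels, droplets and contours}\label{sec:labels}

For a set $A$ of blocks, let $\partial A$ be the set of its blocks that are adjacent to $A^c$, and let $A^\circ:=A\setminus\partial A$. A finite set is {\it solid} if its complement is connected. The {\it holes} of a finite connected set $\Gamma$ are the finite components of $\Gamma^c$; they are solid. The {\it hull} of $\Gamma$ is the union of $\Gamma$ and its holes; its diameter is less than $|\Gamma|$. We use two standard facts.

\begin{itemize}
\item[(F1)] If $A$ and $A^c$ are connected, then so is $\partial A$. This is \cite[Lemma 2]{Ti13}, applied to our adjacency graph, whose cycle space is generated by triangles.
\item[(F2)] At most $C^n$ connected sets of $n$ blocks contain a given block. By the bound on the diameter, the same holds for those whose hull contains a given block.
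\end{itemize}

\begin{definition}[Bad blocks and labels]
Given a finite configuration, a block $y$ is {\it bad} if $B_1(y)$ contains a defect. A block $y$ that is not bad has {\it label} $q$ if there is no minority plate in $B_1(y)$, and label $m\neq q$ if there is a plate of type $m$ in $B_1(y)$.
\end{definition}

In the last case, consider any window of $B_1(y)$ that contains a plate of type $m$. As it is not a defect, all its cells are occupied, by type $m$ only. Passing from window to overlapping window, the same holds for all cells of $B_1(y)$. So labels are well defined, and adjacent labeled blocks have the same label.

Every block that meets a defect is bad. Hence each connected component $\Gamma$ of the set of bad blocks satisfies the condition of Corollary~\ref{cor:def}. If $A$ is a hole of $\Gamma$, then $\partial A$ contains no bad block, so by (F1) it carries a single label, which we call $m_A$.

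\begin{definition}[Contours]
Let $E$ be the infinite component of the set of blocks with label $q$. Plates in $E$ are {\it free}, and the components of $E^c$ are {\it droplets}. The {\it contour} of a droplet $V$ is the component of the set of bad blocks that contains $\partial V$.
\end{definition}

This makes sense. Every droplet is adjacent to $E$, so $V$ is solid and $\partial V$ is connected by (F1). The blocks of $\partial V$ are bad, since a labeled block adjacent to $E$ belongs to $E$. The contour contains $\partial V$ and lies in $V$, so its hull is $V$.

Free plates are $q$-plates, and they share no window with a minority plate. Therefore {\it deleting free plates changes neither defects, nor labels, nor contours}.

\subsection{The Peierls bound}

A domain $D$ is {\it stable in} a set $B$ of blocks if
\begin{equation}\label{eq:stable}
\mu_D(\Gamma_1,\dots,\Gamma_n\text{ are contours})\le\prod_{i=1}^ne^{-\kappa\tau|\Gamma_i|}
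\end{equation}
for all distinct finite connected sets $\Gamma_1,\dots,\Gamma_n$ whose hulls meet $B$.

Let $D_m(A)$ consist of all plates in $A^\circ$ and the plates of type $m$ in $\partial A$, and let $Z(A|m):=Z(D_m(A))$. The statement to be proved by induction on $r$ is
\begin{equation}\tag{$H_r$}
Z(A|m)\le e^{\kappa\tau|\partial A|/26}\,Z(A|q)\quad\text{for all $m$, all $y$ and all solid $A\subset B_r(y)$}.
\end{equation}
We call a domain $D$ {\it $r$-admissible} if there is a solid set $U$, possibly empty and contained in some $B_r(y)$, such that:
\begin{itemize}
\item all minority plates of $D$ are in $U$;
\item $D$ contains all plates in $U^\circ$, and all $q$-plates in blocks at distance at most $1$ from $U$.
\end{itemize}

\begin{lemma}[Peierls bound]\label{lem:peierls}
Assume $(H_r)$ and let $D$ be $r$-admissible. Then:
\begin{itemize}
\item[(a)] $D$ is stable in $\mathbb Z^3$;
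\item[(b)] if $p$ is a plate in the block $y$, then $D\setminus N(p)$ is stable in $B_K(y)^c$, where $K:=48/\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:peierls}]
(a) We turn the holes to type $q$ and refill the contours with $q$-plates. We may assume that the event in \eqref{eq:stable} is not empty, so that the hulls are disjoint and non-adjacent. Let $\Gamma:=\bigcup_i\Gamma_i$. The holes $A$ of the $\Gamma_i$ satisfy $\sum_A|\partial A|\le26|\Gamma|$, so there are at most $3^{26|\Gamma|}$ choices for their labels. Fix a choice that occurs, and let $\mathcal A$ be the family of holes with $m_A\ne q$.

If $A\in\mathcal A$, every block of $\partial A$ contains a minority plate, so $\partial A\subset U$. As $U^c$ is connected and infinite, $A\subset U$. Hence $(H_r)$ applies to $A$, and $D_q(A)\subset D$. Also, $D$ contains all $q$-plates in $\Gamma$, because bad blocks are within distance $1$ of $U$.

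Let $G$ be the complement of $\Gamma\cup\bigcup_{A\in\mathcal A}A$. The blocks of $\partial G$ have label $q$. Put
\[
D_G:=D\cap D_q(G),\qquad D_0:=D_G\cup\bigcup_{A\in\mathcal A}D_q(A).
\]
No two of the sets $G$ and $A\in\mathcal A$ are adjacent, so $Z(D_0)=Z(D_G)\prod_{A\in\mathcal A}Z(A|q)$. By Corollary~\ref{cor:def} and $(H_r)$, the weight of the event, with the chosen labels, is at most
\[
Z(D_G)\,e^{(2\nu-4\kappa\tau)|\Gamma|}\prod_{A\in\mathcal A}Z(A|m_A)\le Z(D_0)\,e^{(2\nu-3\kappa\tau)|\Gamma|}.
\]
On the other hand, $D_0$ has no minority plates in blocks adjacent to $\Gamma$. Adding to it the $q$-plates in $\Gamma$ and using \eqref{eq:fill}, we get $Z(D)\ge Z(D_0)e^{2\nu(1-16\delta)|\Gamma|}$. So by \eqref{eq:par} the probability in \eqref{eq:stable} is at most
\begin{equation}\label{eq:strong}
3^{26|\Gamma|}e^{(32\nu\delta-3\kappa\tau)|\Gamma|}\le e^{-2\kappa\tau|\Gamma|}.
\end{equation}

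(b) The plates that we needed $D$ to contain are all in the hulls. So if no hull meets $B_1(y)$, the same proof applies to $D\setminus N(p)$. Otherwise some hull meets both $B_1(y)$ and $B_K(y)^c$, and then $|\Gamma|\ge K$. By \eqref{eq:void}, $\mu_{D\setminus N(p)}\le e^{48\tau}\mu_D\le e^{\kappa\tau|\Gamma|}\mu_D$, and \eqref{eq:strong} gives the claim.
\end{proof}

\section{Disagreement percolation}\label{sec:perc}

We first show that stability controls the insertion probabilities and their dependence on the domain. We then use this to prove $(H_r)$.

\subsection{Insertion probabilities}

\begin{lemma}[One plate]\label{lem:one}
Let $p$ be a plate in the block $y$, and let $D$ be stable in $B_2(y)$. If $p$ is a $q$-plate, then $\pi_D(p)\ge1-C\epsilon$. If $p$ is a minority plate and $D$ contains all $q$-plates in $B_1(y)$, then $\pi_D(p)\le Ce^{-\kappa\tau}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:one}]
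Every minority plate is in the hull of a contour. By \eqref{eq:stable} and (F2), the probability that there is one in $B_2(y)$ is at most $Ce^{-\kappa\tau}$. If $p$ is a $q$-plate, it meets a $q$-plate of $\omega$ with probability at most $16\delta$, by \eqref{eq:void}. This proves the first claim. For the second, let $D_1$ be $D$ without the minority plates in $B_2(y)$. By \eqref{eq:fill},
\[
\pi_D(p)\le Ce^{-\kappa\tau}+\frac{Z(D_1\setminus N(p))}{Z(D_1)}\le Ce^{-\kappa\tau}+e^{-(1-16\delta)\tau}.\qedhere
\]
\end{proof}

\begin{lemma}[Loss of memory]\label{lem:mix}
Let $p_1,\dots,p_n$ be plates in the blocks $y_1,\dots,y_n$, let $d\ge2$ be an integer, and let $B:=\bigcup_iB_d(y_i)$. Suppose that $D$ and $D'$ are stable in $B$ and contain the same plates in $B$. Then
\begin{equation}\label{eq:mix}
\big|\mu_D(p_1,\dots,p_n\text{ fit})-\mu_{D'}(p_1,\dots,p_n\text{ fit})\big|\le\epsilon^{d/2}\sum_{i=1}^ns(p_i),
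\end{equation}
where $s(p):=1$ for a $q$-plate and $s(p):=\nu/\epsilon$ for a minority plate.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
We bound the left side by the probability of a long chain of free plates and contours, and then count such chains.

\medskip
{\it Exchanging clusters.} Sample $\omega$ from $\mu_D$ and $\omega'$ from $\mu_{D'}$, independently. Given $\xi:=\omega\cup\omega'$, the pair $(\omega,\omega')$ is uniformly distributed over the splittings of $\xi$ into two families of disjoint plates, the first contained in $D$ and the second in $D'$. Join two plates of $\xi$ when they overlap, and let $S$ be the union of the components that meet $\bigcup_iN(p_i)$. If $S\subset D\cap D'$, then exchanging the two families on $S$ is a bijection of the set of splittings. It interchanges the events that all the $p_i$ fit in $\omega$ and that they all fit in $\omega'$.

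So the left side of \eqref{eq:mix} is at most the probability that $S$ has a plate outside $B$. Fix $p=p_i$ and $y=y_i$. It suffices to show that, with probability at most $\epsilon^{d/2}s(p)$, some path of overlapping plates of $\xi$ starts in $N(p)$, stays in $B_d(y)$, and ends in a block at distance $d$ from $y$.

\medskip
{\it From paths to chains.} An {\it object} is a $q$-plate or a finite connected set $\Gamma$ of blocks. The {\it support} of a plate is its block, and that of $\Gamma$ is its hull. Put $\ell:=1$ for plates, and
\[
\ell(\Gamma):=|\Gamma|,\qquad s(\Gamma):=\nu|\Gamma|^3/\epsilon.
\]
Let $w$ be the measure on objects that equals $z\,dp$ on $q$-plates and gives mass $e^{-\kappa\tau|\Gamma|}$ to $\Gamma$. Write $X\sim Y$ if the supports of $X$ and $Y$ are within distance $1$ and, in case both are $q$-plates, they overlap.

In a path as above, replace each plate that is not free in its own sample by the contour of its droplet. Then erase loops, regarding objects from different samples as different. We obtain a chain $p\sim X_1\sim\dots\sim X_j$ of distinct free plates and contours of $\omega$ and $\omega'$. Their supports meet $B$. Since the support of $X$ has diameter at most $\ell(X)-1$, we have $\sum_t\ell(X_t)\ge d$.

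Deleting free plates preserves the contours and the hard-core condition. So in either sample, for $F\ge0$ and distinct sets $\Gamma_u$ whose hulls meet $B$, stability gives
\[
\mathbb E\Big[\mathbf 1_{\{\text{all $\Gamma_u$ are contours}\}}\sum_{\substack{p'_1,\dots,p'_l\text{ free}\\\text{and distinct}}}F(p'_1,\dots,p'_l)\Big]\le\prod_ue^{-\kappa\tau|\Gamma_u|}\int F\,dw^{\otimes l},
\]
where the integral is over $q$-plates. There are $2^j$ ways to assign $j$ objects to the two independent samples. The expected number of chains is thus at most
\begin{equation}\label{eq:chains}
\epsilon^{d/2}\sum_{j\ge1}2^j\int_{p\sim X_1\sim\dots\sim X_j}\ \prod_{t=1}^j\epsilon^{-\ell(X_t)/2}\,w(dX_t).
\end{equation}

\medskip
{\it Summing over chains.} We claim that, if $X$ is an object or $X=p$,
\begin{equation}\label{eq:step}
\int_{Y\sim X}\epsilon^{-\ell(Y)/2}s(Y)\,w(dY)\le55\,\epsilon^{1/2}s(X)\le\tfrac14s(X).
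\end{equation}
At most $27\ell(X)^3$ blocks are within distance $1$ of the support of $X$. The $q$-plates $Y\sim X$ have total mass at most $16\delta$ if $X$ is a $q$-plate, and at most $54\nu\ell(X)^3$ otherwise. In both cases this is at most $54\epsilon s(X)$, so they contribute at most $54\epsilon^{1/2}s(X)$. By (F2), the sets of blocks $Y\sim X$ contribute at most
\[
27\ell(X)^3\sum_{l\ge1}C^le^{-\kappa\tau l}\epsilon^{-l/2-1}\nu l^3
\le\epsilon^{1/2}s(X)\cdot27\tau^{3/2}\sum_{l\ge1}l^3\big(Ce^{-\kappa\tau/3}\big)^l\le\epsilon^{1/2}s(X).
\]
Here we used $\ell(X)^3\le s(X)$, $\nu\le\tau^{3/2}$ and $\epsilon^{-(l+3)/2}\le\epsilon^{-2l}\le e^{2\kappa\tau l/3}$. This proves \eqref{eq:step}.

Now insert the factor $s(X_j)\ge1$ in \eqref{eq:chains} and integrate out $X_j,\dots,X_1$ in turn. The result is at most $\epsilon^{d/2}s(p)\sum_{j\ge1}2^{-j}$, as required.
\end{proof}

We record the case $n=1$ in a form that does not involve $s$. If $p$ is a minority plate, assume also that $D$ contains all $q$-plates in $B_1(y)$. Then
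\begin{equation}\label{eq:mix1}
|\pi_D(p)-\pi_{D'}(p)|\le C\epsilon^{d/4}.
\end{equation}
For a $q$-plate this is weaker than \eqref{eq:mix}. For a minority plate, take the geometric mean of \eqref{eq:mix} and the bound $Ce^{-\kappa\tau}$ from Lemma~\ref{lem:one}, and use $\nu e^{-\kappa\tau}/\epsilon\le1$.

\subsection{Comparison of boundary conditions}

\begin{lemma}[Surface term]\label{lem:H}
$(H_r)$ holds for every $r\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:H}]
Let $\theta$ exchange the $m$-th and $q$-th coordinates. Then $Z(A|m)=Z(\theta A|q)$. For a single block $A$, the block $\theta A$ is a translate of $A$, so $(H_0)$ holds. Let $r\ge1$ and assume $(H_{r-1})$. We will find a number $f$ such that, for every solid $A$ contained in a cube of radius $r$,
\begin{equation}\label{eq:surface}
\big|\log Z(A|q)-f|A|\big|\le C\nu\epsilon|\partial A|.
\end{equation}
Applying this to $A$ and to $\theta A$ gives $(H_r)$, because $\nu\epsilon/\tau$ is small and $C$ does not depend on $r$.

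Order the plates by listing first the $q$-plates from left to right, and then the minority plates from left to right. Let $D_A^p$ be the set of plates of $D_q(A)$ that precede $p$, and put $g_A(p):=\pi_{D_A^p}(p)$. Two applications of \eqref{eq:sweep} give
\begin{equation}\label{eq:logZ}
\log Z(A|q)=z\int_{D_q(A)}g_A(p)\,dp .
\end{equation}
Each $D_A^p$ is $(r-1)$-admissible. If $p$ is a $q$-plate, take $U=\emptyset$. Otherwise let $U$ consist of the blocks of $A^\circ$ that meet the half-space to the left of $p$. The blocks of $U^\circ$ then lie entirely in that half-space. Also $U$ is solid, since $U^c$ is the union of the connected set $(A^\circ)^c$ and a half-space of blocks. By Lemma~\ref{lem:peierls}(a), all the domains $D_A^p$ are stable in $\mathbb Z^3$. This includes the case $A=B_r(y)$. Define
\[
f:=z\int_{p\text{ in }y}g_{B_r(y)}(p)\,dp,
\]
which does not depend on the block $y$, by translation invariance.

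Let $y\in A$ be at distance $j$ from $A^c$, so that $1\le j\le r+1$. We compare $f$ with the contribution of the plates in $y$ to \eqref{eq:logZ}. By Lemma~\ref{lem:one}, both equal $2\nu+O(\nu\epsilon)$. If $j\ge4$, then for $p$ in $y$ the domains $D_A^p$ and $D^p_{B_r(y)}$ contain the same plates in $B_{j-2}(y)$. So by \eqref{eq:mix1} the two quantities differ by at most $C\nu\epsilon^{(j-2)/4}$. At most $(2j-1)^3|\partial A|$ blocks of $A$ are at distance $j$ from $A^c$. Hence the left side of \eqref{eq:surface} is at most
\[
C\nu|\partial A|\sum_{j\ge1}(2j-1)^3\epsilon^{\max\{1,(j-2)/4\}}\le C\nu\epsilon|\partial A|.\qedhere
\]
\end{proof}

\section{Nematic order}\label{sec:end}

We now prove Theorem~\ref{thm}, with $c_2=\kappa/3$ and $c_3=1/16$. Wherever the cube $\Lambda$ is placed, $D_\Lambda$ is $r$-admissible for some $r$: take for $U$ the blocks that meet the inner cube in which minority plates are allowed. By Lemma~\ref{lem:H}, both conclusions of Lemma~\ref{lem:peierls} hold for $D_\Lambda$.

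\medskip
{\it Existence and invariance.} Fix $p_1,\dots,p_n$ and $d$. As $\Lambda\nearrow\mathbb R^3$, the domain $D_\Lambda$ eventually contains all plates in $\bigcup_iB_d(y_i)$. Since $d$ is arbitrary, Lemma~\ref{lem:mix} shows that the limit \eqref{eq:rho} exists and does not depend on the sequence of cubes. Translating the sequence shows that the limit is translation invariant.

\medskip
{\it Densities.} We have $\rho_1^{(q)}(p)=z\lim_\Lambda\pi_{D_\Lambda}(p)$. This is at least $ze^{-48\tau}$ by \eqref{eq:void}, and Lemma~\ref{lem:one} gives the estimates in \eqref{eq:dens}. Exchanging the two coordinates other than the $q$-th preserves $D_\Lambda$ when $\Lambda$ is centered at the origin, and it exchanges $q_a$ with $q_b$. Hence $\rho_{q_a}=\rho_{q_b}$.

\medskip
{\it Decay of correlations.} Let $p_i=(x_i,o_i)$ be in the block $y_i$, and let $x:=x_1-x_2$. Conditioning on the event that $p_2$ fits,
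\[
\rho_{o_1,o_2}(x)-\rho_{o_1}\rho_{o_2}=z\rho_{o_2}\lim_{\Lambda\nearrow\mathbb R^3}\Big[\varphi(p_1,p_2)\,\pi_{D_\Lambda\setminus N(p_2)}(p_1)-\pi_{D_\Lambda}(p_1)\Big].
\]
The bracket is at most $1$ in absolute value. Suppose that $|x|\ge C_2k$, with $C_2$ large. Then $\varphi(p_1,p_2)=1$ and $d:=\dist(y_1,y_2)-K-1\ge|x|/(2k)$. The cube $B_d(y_1)$ is disjoint from $B_K(y_2)$. So $D_\Lambda$ and $D_\Lambda\setminus N(p_2)$ contain the same plates in $B_d(y_1)$, and both are stable there by Lemma~\ref{lem:peierls}. By \eqref{eq:mix1}, the bracket is at most $C\epsilon^{|x|/(8k)}\le\epsilon^{|x|/(16k)}$ in absolute value. The roles of $p_1$ and $p_2$ can be exchanged, and \eqref{eq:decay} follows. \qed

\appendix
\section{The two minority densities can differ}\label{app}

We justify the second remark after Theorem~\ref{thm}. Take $q=3$, $\alpha=9/10$ and $z=k^{\alpha-3}/\log k$, and let $k\to\infty$. The hypotheses of Theorem~\ref{thm} and those of \cite{DGJ} hold, with $\tau=k^{4/5}/\log k$ and $\nu\delta=o(\tau)$. Let $p$ and $p'$ be plates in a block $y$, with sides $(1,k,k^\alpha)$ and $(1,k^\alpha,k)$ along the three axes. These are the two orientations of type $1$. We show that, for $D=D_\Lambda$ and uniformly in large $\Lambda$,
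\[
\pi_D(p)\ge e^{-(1+o(1))\tau},\qquad\pi_D(p')\le e^{-(2-o(1))\tau}.
\]

With probability at least $\frac12$ there is no minority plate in $B_1(y)$. The $q$-plates of $N(p)$ have measure $(1+o(1))k^{2+\alpha}$. So \eqref{eq:void}, applied to $D$ without the minority plates in $B_1(y)$, gives the first bound.

For the second, let $J:=4/\kappa$. Let $G_j$ be the event that there is no minority plate in the blocks at distance $2j$ or $2j+1$ from $y$. If $G_1,\dots,G_J$ all fail, the contours whose hulls meet $B_{2J+1}(y)$ have total size at least $J$. By stability and (F2), this has probability at most
\[
e^{-\kappa\tau J/2}\prod_\Gamma\big(1+e^{-\kappa\tau|\Gamma|/2}\big)\le2e^{-2\tau},
\]
where $\Gamma$ runs over the connected sets whose hulls meet that cube. For $j\le J$ and $W:=B_{2j}(y)$, refilling $W$ with $q$-plates by \eqref{eq:fill} gives
\[
\mu_D(G_j,\ p'\text{ fits})\le Z\big(D_q(W)\setminus N(p')\big)\,e^{-2\nu|W|+o(\tau)}.
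\]
Cut $W$ into equal cubes of side $h$, with $h$ of order $k^{4/5}=o(k^\alpha)$. There are $O(k^{3/5})$ of them, so specifying which orientations occur in each costs a factor $e^{o(\tau)}$. Each cube holds at most one type; call it full if it holds both orientations of that type. It remains to show that the cubes that are not full have total volume at least $(2-o(1))k^{2+\alpha}$.

Suppose first that no full cube has a minority type. The claim then holds because $p'$ excludes the plates with sides $(k,k^\alpha,1)$ from a box with sides $(k+1,2k^\alpha,k+1)$.

Otherwise, for each direction $e\in\{\pm e_1,\pm e_2\}$, take a full minority cube that is farthest in the direction $e$. Consider the box of thickness $k^\alpha/2$ and cross-section $k\times k$ that lies just beyond it, centered on its far face. Apart from a margin of width $O(h)$, this box contains no full cube. Minority types are excluded by extremality. Type $q$ is excluded because two full cubes of different types contain plates whose major axes are the two axes orthogonal to $e$, and these plates would overlap. The four boxes lie in $W$, since minority plates are in $W^\circ$. Each has volume $k^{2+\alpha}/2$, and their intersections have volume $O(k^{1+2\alpha})$. This proves the claim, and so $\rho_{1_a}\ne\rho_{1_b}$ for large $k$.

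\end{document}
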